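\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{assump}[teo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated BRWs and thin lines]{Truncated branching random walks and thin lines of descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a continuous-time branching random walk with reversible, uniformly elliptic rates on an arbitrary infinite graph of bounded degree, together with its truncation to at most $m$ particles per site. We find the limits, as $m\to\infty$, of both critical values of the truncated process. The global one tends to the threshold above which the free process has a line of descent with $O(n)$ self-intersections in its first $n$ generations. The local one tends to the threshold above which such a line returns to the origin infinitely often. No homogeneity is assumed. As consequences we answer, for these graphs, two questions of Bertacchi and Zucca on the approximation of a branching random walk by its truncations.
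\end{abstract}

\maketitle

\section{Introduction}

A branching random walk (BRW) on a graph has two critical breeding rates, $\lambda_w\le\lambda_s$, for global and for local survival. Since particles do not interact, both can be described through the first-moment matrix \cite{PS,BZ2}. If each site holds at most $m$ particles one obtains an interacting system, the truncated process BRW$_m$, which for $m=1$ is the contact process. Its critical values $\lambda_w^m$ and $\lambda_s^m$ are nonincreasing in $m$. Their limits tell us when the BRW is a faithful model of a population with a large but finite carrying capacity.

Bertacchi and Zucca \cite{BZ3} proved that $\lambda^m_s\to\lambda_s$ on quasi-transitive and self-similar graphs, and that $\lambda^m_w\to\lambda_w$ on $\Z^d$ and on homogeneous trees. Zucca \cite{Z} obtained the corresponding results in discrete time, and M\"uller \cite{M} settled global survival for symmetric discrete-time walks on all Cayley graphs. All these proofs rely on automorphisms. In \cite[Section 8]{BZ3} it is asked whether homogeneity can be dropped in the local case, and whether $\lambda_w<\lambda_s$ implies $\lambda_w^m\to\lambda_w$. The general problem of deciding which BRWs are approximated by their truncations is raised in \cite[Section 7]{Z}.

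On an inhomogeneous graph the limits need not be $\lambda_w$ and $\lambda_s$. A single favourable finite region keeps the BRW alive forever, but it sustains the BRW$_m$ only for a finite time. Survival then depends on how such regions cooperate at all scales, as for the contact process in a random environment \cite{BDS,L92,K,NV} or with unbounded degrees \cite{MS}. On general graphs there are estimates for the contact process, such as \cite{MS,SV,JLM}, but to our knowledge no formula for the limits has been proposed.

The aim of this paper is to identify both limits, for continuous time and reversible rates. Call a line of descent of the \emph{free} BRW thin if its first $n$ generations have $O(n)$ self-intersections. We prove that $\lambda_w^m$ tends to the threshold for the existence of a thin line, and that $\lambda_s^m$ tends to the threshold for the existence of a thin recurrent line (Theorem~\ref{th:main}). Thus the competition between different families becomes, in the limit, a constraint on a single ancestral line. In particular $\lim_m\lambda_w^m$ is the inverse of a branching number of weakly self-avoiding walks.

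The paper is organized as follows. Section~\ref{sec:dyn} defines the processes and states the theorem. In Section~\ref{sec:tech} we split the graph into disjoint supercritical \emph{islands} and a remainder which is subcritical in $\ell^2$. Section~\ref{sec:sparse} shows that islands which are sparse along connected sets have a negligible effect. The proof is a rigorous one-sided version of the strong disorder renormalization used by physicists \cite{HIV}. Section~\ref{sec:dense} shows that dense islands sustain the process for an exponentially long time. Here we combine a contour argument, valid for islands of any size and shape, with a theorem of Liggett \cite{L92}. Section~\ref{sec:approx} completes the proof. It also shows that $\lambda_w<\lambda_s$ always implies $\lambda_w^m\to\lambda_w$ (Corollary~\ref{cor:weak}), and computes both limits on graphs of subexponential growth (Corollary~\ref{cor:subexp}). Section~\ref{sec:final} lists what remains open.

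\section{The dynamics and the main result}\label{sec:dyn}

\subsection{Free and truncated branching random walks}

Let $X$ be an infinite connected graph without loops, with degrees at most $\Delta$, graph distance $d$ and a fixed vertex $o$. Let $K=(k_{xy})$ be a matrix of rates which vanishes off the edges.

\begin{assump}\label{ass}
On the edges, $k_{xy}$ is bounded away from $0$ and $\infty$. There is a function $\pi$, bounded away from $0$ and $\infty$, such that $\pi_xk_{xy}=\pi_yk_{yx}$.
\end{assump}

This covers the two usual choices $k_{xy}=1$ and $k_{xy}=1/\deg(x)$. In the BRW with parameter $\lambda$, each particle at $x$ dies at rate $1$ and places children at $y$ at rate $\lambda k_{xy}$. In the BRW$_m$, births at sites which already hold $m$ particles are suppressed. Both start from one particle at $o$. A process \emph{survives globally} if with positive probability (wpp) it is never empty. It \emph{survives locally} if wpp $o$ is occupied at arbitrarily large times. The infima of the corresponding values of $\lambda$ are $\lambda_w,\lambda_s$ for the BRW and $\lambda_w^m,\lambda_s^m$ for the BRW$_m$.

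Norms and scalar products on $X$ are those of $\ell^2(\pi)$, and $K_U$ is the restriction of $K$ to $U\subseteq X$. By \cite{BZ2} and reversibility, $\lambda_s=1/\|K\|$.

\subsection{Thin lines of descent}

For a walk $g=(x_0,\dots,x_n)$ and a matrix $M$ put
\[
|g|=n,\qquad M(g)=\prod_{i=1}^nM_{x_{i-1}x_i},\qquad
\sigma(g)=\#\{(i,j)\in\{1,\dots,n\}^2:x_i=x_j\}.
\]
The expected number of particles of the BRW whose ancestry follows $g$ is $(\lambda K)(g)$. Since $\sigma$ is the sum of the squared local times, concatenations satisfy
\begin{equation}\label{eq:sigma}
\sigma(g)+\sigma(g')\le\sigma(gg')\le\big(\sqrt{\sigma(g)}+\sqrt{\sigma(g')}\big)^2 .
\end{equation}

\begin{defn}
A line is the sequence of positions $o=x_0,x_1,\dots$ of an infinite chain of particles of the BRW, each a child of the previous one. It is thin if $\sup_{n\ge1}\sigma(x_0,\dots,x_n)/n<\infty$, and recurrent if $x_n=o$ infinitely often. We set
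\begin{align*}
\lambda_w^*&=\inf\{\lambda:\text{wpp the BRW has a thin line}\},\\
\lambda_s^*&=\inf\{\lambda:\text{wpp the BRW has a thin recurrent line}\}.
\end{align*}
\end{defn}

\begin{teo}\label{th:main}
Under Assumption~\ref{ass},
\[
\lim_{m\to\infty}\lambda_w^m=\lambda_w^*,\qquad \lim_{m\to\infty}\lambda_s^m=\lambda_s^*.
\]
\end{teo}

\section{Technical definitions}\label{sec:tech}

Throughout the proof we fix $0<\lambda<\lambda_1<\lambda_2<\lambda_3<\lambda'$ and put $\theta=(\lambda_1/\lambda)^{1/10}$. We show that either kind of survival at $\lambda$ (of some BRW$_m$, or of thin lines) implies both kinds at $\lambda'$. The positive constants $c,C$ may depend on $K$ and on these rates, and change from line to line.

\subsection{Islands}

\begin{lem}\label{lem:islands}
There are $c>0$ and a family of disjoint finite connected sets, called islands, with the following properties. Each island $I$ carries a function $\psi:I\to[c,1]$ with $\lambda_2K_I\psi\ge(1+c)\psi$. The union $S$ of the islands satisfies $\lambda_1\|K_{X\setminus S}\|<1$.
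\end{lem}

\begin{proof}
We show that every $U$ with $\lambda_1\|K_U\|\ge1$ contains such a set $I$, with $c$ independent of $U$. A maximal disjoint family then works. Let $\lambda_1<\lambda_a<\lambda_b<\lambda_2$. Take $\varphi\ge0$, finitely supported in $U$ and nonzero, with $\lambda_a\langle\varphi,K\varphi\rangle\ge(1+c)\|\varphi\|^2$. The slices $\varphi_t=\varphi\one\{\tau t\le\varphi\le t\}$ satisfy
\begin{align*}
\int_0^\infty\varphi_t(x)\varphi_t(y)\frac{dt}t
&=\varphi(x)\varphi(y)\Big(\log\frac1\tau-\Big|\log\frac{\varphi(x)}{\varphi(y)}\Big|\Big)^+\\
&\ge\varphi(x)\varphi(y)\log\frac1\tau-\varphi(x)^2-\varphi(y)^2 .
\end{align*}
So, for a small constant $\tau$, some nonzero slice has $\lambda_a\langle\varphi_t,K\varphi_t\rangle\ge\|\varphi_t\|^2$. For a small constant $c_0$ the functional
\[
\lambda_b\langle f,Kf\rangle-\|f\|^2-c_0|\operatorname{supp}f|
\]
is then positive at $f=\varphi_t/t$. Let $\psi$ maximize it among the functions from $\operatorname{supp}\varphi_t$ to $[0,1]$, and let $\psi_x>0$. Decreasing $\psi_x$ slightly shows that $\lambda_b(K\psi)_x\ge\psi_x$. Replacing it by $0$ shows that $2\lambda_b\pi_x\psi_x(K\psi)_x\ge c_0$, so $\psi_x\ge c$. Take for $I$ a component of the support of $\psi$.
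\end{proof}

Fix $\epsilon\in(0,1)$ so small that the reversible matrix
\[
P_{xy}=\lambda_1k_{xy}\,\epsilon^{\one_S(x)+\one_S(y)}
\]
has $\|P\|<1$. Given $\delta\in(0,1]$, we call a vertex $y$ \emph{$\ell$-rich} if there is a connected set $W\ni y$ with $|W|\le2\ell$ and $|W\cap S|\ge\delta\ell$.

\subsection{Slots and coupling}\label{sec:slots}

Put $\lfloor N\pi_x\rfloor$ \emph{slots} over each vertex $x$. Each slot carries death marks at rate $1$. Given a reversible matrix $M$, draw arrows from each slot over $x$ to each slot over $y$ at rate $M_{xy}/(N\pi_y)$. Open paths move forward in time, may follow arrows, and avoid death marks. This is the graphical construction of a contact process \cite{L99}, which we call the slot process with kernel $M$.

The arrow rates are symmetric, so the construction is invariant under time reversal. We use Harris' inequality freely. Marks in disjoint time intervals are independent, so by the Mecke formula expected numbers of concatenated pieces of paths are bounded by products. In particular the expected number of open paths from a given point which follow a walk $g$ is at most $M(g)$.

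Comparing birth rates gives two couplings.

\emph{Upper coupling.} For given $m$ and large $N$, the BRW$_m$ with parameter $\lambda$ is dominated by the slot process with kernel $\lambda\theta K$.

\emph{Lower coupling.} Take six copies of the slots with $N=m$, called colours. Use the kernel $P$ inside colour $1$, the kernel $\lambda_2K$ inside each other colour, and $\frac15(\lambda'-\lambda_2)K$ between different colours. This process is dominated by the BRW$_{m'}$ with parameter $\lambda'$ whenever $m'\ge6m\sup\pi$. Since we may choose among $cm$ slots at each jump, an open path can be made to follow a prescribed walk, with one jump or pause per unit of time, at a cost of a factor $c$ per unit of time, uniformly in $m$.

\subsection{Random walks and lines}

For a random walk with law $\nu$, not necessarily Markovian, let $\nu[g]$ be the probability that it begins with $g$. The next lemma is Lyons' capacity argument \cite{Ly}.

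\begin{lem}\label{lem:lyons}
Suppose that a random infinite walk from $o$ satisfies $\nu[g]\le C\vartheta^{-|g|}(\lambda'K)(g)$ for some $\vartheta>1$. Then wpp the BRW with parameter $\lambda'$ has a line all of whose prefixes $g$ have $\nu[g]>0$.
\end{lem}

\begin{proof}
Give a particle with ancestry $g$ the weight $\nu[g]/(\lambda'K)(g)$. The total weight of generation $n$ is a martingale of mean one. Its $n$-th increment has variance at most $C\sum_{|g|=n}\nu[g]^2/(\lambda'K)(g)\le C\vartheta^{-n}$. So its limit is positive wpp, and K\"onig's lemma gives the line.
\end{proof}

\begin{lem}\label{lem:tour}
Let $A$ be large. For every island $I$ and $x\in I$ there is a random closed walk in $I$ from $x$, called a tour, with deterministic length between $cA|I|$ and $CA|I|$ and with local times at most $CA$. It begins with a given walk $g$ from $x$ to $z$ with probability at most $(\lambda_3K)(g)\psi_z/\psi_x$.
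\end{lem}

\begin{proof}
Replace each oriented edge $(y,z)$ of $I$ by $n_{yz}=\lceil A\pi_yk_{yz}\psi_y\psi_z\rceil=n_{zy}$ copies. Fix a spanning tree oriented towards $x$. At each vertex order the outgoing copies uniformly at random, except that one copy of the tree edge comes last. The walk which always takes the next unused copy is an Eulerian circuit \cite{BEST}.

The proportion of the copies at $y$ which lead to $z$ is at most $(1+C/A)\lambda_2k_{yz}\psi_z/\psi_y$. Consider an urn with $n$ balls of at most $\Delta$ colours, and a sequence of $j$ colours. The ratio of its probabilities without and with replacement is at most $e^{j^2/n}$ if $j\le n/2$. It is always at most $(n+1)^\Delta$, because $n$ draws with replacement reproduce the content of the urn with probability at least $(n+1)^{-\Delta}$. Given $\eps>0$, the ratio is therefore at most $e^{\eps j}$ for large $A$, even allowing for the forced last exit. Multiply over the vertices.
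\end{proof}

\section{Sparse islands}\label{sec:sparse}

In this section we use the slot process of the upper coupling, and constants may depend on $N$.

\subsection{A bound on the lifetime}

For a finite $U\subset X$ and slots $v,w$, let $G_U(v,w)$ be the integral over $t\ge0$ of the probability that an open path over $U$ joins $(v,0)$ to $(w,t)$.

\begin{lem}\label{lem:life}
For every finite $U$ and $s\in U\cap S$ there is a connected set $W\subset X$ containing $s$ such that, with $\mu=|W\cap U\cap S|$,
\[
|W|\le C\mu,\qquad G_U(v,w)\le e^{C\mu}
\]
for all slots $v$ over $s$ and all slots $w$.
\end{lem}

\begin{proof}
Put $h_j=300^j$ and $b=300^{11}$. The integers $L,j_0,B$ will be chosen large, in this order. All paths stay over $U$.

\emph{Step 1: clusters.} Give slots over $x$ and $y$ the distance $\lfloor d(x,y)/L\rfloor$. At level $j_0$ the \emph{active} slots are those over $U\cap S$. The \emph{clusters} are their components under the relation of being at distance less than $j_0$. The distance between two clusters is the least distance between their slots. A cluster $Q$ has \emph{budget} $u(Q)=B|Q|$. The \emph{root} is the cluster containing the slots over $s$.

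At level $j$ all distances between different clusters are at least $j$. We pass to level $j+1$ as follows.
\begin{enumerate}
\item[(a)] Merge the clusters linked by chains of distances equal to $j$. Add their budgets and take minima of distances.
\item[(b)] Remove, one at a time, the clusters $Z$ other than the root which have budget $1$. Their slots become inactive. At each removal, replace the distance between $Q$ and $Q'$ by $\operatorname{dist}(Q,Z)+\operatorname{dist}(Z,Q')-j$ if this is smaller.
\item[(c)] Reduce every budget by $1$.
\end{enumerate}
A removed cluster was not merged in (a), and all new distances are at least $j+1$. Eventually only the root is left.

The budget of the root does not affect this procedure. Let $j_*$ be the last level at which the root merges, or $0$ if it never does, and add $j_*$ to its initial budget. Let $j_1>j_*$ be the level at which its budget equals $1$. Statements about the budget of the root refer to levels $j\le j_1$. By induction,
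\begin{equation}\label{eq:size}
|Q|\le2^ju(Q)\qquad\text{at level }j.
\end{equation}

\emph{Step 2: excursions.} A \emph{$j$-excursion} is an open path which starts with an arrow out of an active slot $v$, ends with an arrow into an active slot $w$, and in between uses only inactive slots. It may be a single arrow. Let $J_j(v,w;dt)$ be the expected number, per unit of starting time, of pairs of first and last arrows of such excursions of duration $t$.

A $j$-excursion is \emph{short} if $v,w$ lie in the same cluster and $t\le h_j$. A \emph{$j$-run} in $Q$ is an open path between slots of $Q$ all of whose $j$-excursions are short. We say that $Q$ is \emph{cut} in a time interval of length $h_j$ if no $j$-run in $Q$ crosses it. This event is decreasing and depends only on the marks within time $h_j$ of the interval.

Let $d_j(v,w)$ be the distance between the clusters of $v$ and $w$, which is $0$ if they coincide. We prove by induction that
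\begin{gather}
\Big\|\int(1+t)^4\,b^{d_j(v,w)}J_j(v,w;dt)\Big\|\le \bar J_j,\label{eq:J}\\
\pr(Q\text{ is cut in }[0,h_j])\ge e^{-c_ju(Q)}.\label{eq:cut}
\end{gather}
Here the norm is that of a matrix on $\ell^2$ of the slots, $\bar J_{j+1}=\bar J_j+h_j^{-4}$, $c_{j_0}=1$ and $c_{j+1}=c_j+2^{-j}\le2$.

The matrix of arrow rates between slots outside $S$ has norm at most $\lambda\theta\|K_{X\setminus S}\|<1$. Use $(1+t)^4\le Ce^{\kappa t}$ with $\kappa$ small, and take $b^{1/L}$ close to $1$. Summing over walks gives \eqref{eq:J} at level $j_0$, with $\bar J_{j_0}$ independent of $j_0$ and $B$. Put $\bar J=\bar J_{j_0}+1$.

By Harris' inequality, applied to a fine partition of the starting times, a family of excursions with expected number $E$ is absent with probability at least $e^{-E}$. Require a death mark on each slot of $Q$ in $[0,h_{j_0}]$, and that no short excursion of $Q$ meet this interval. This gives \eqref{eq:cut} at level $j_0$ if $B$ is large.

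Suppose that both bounds hold at level $j$, and let $u(Z)=1$. The probability that a $j$-run in $Z$ joins $(v,0)$ to $(w,t)$ is at most $(1-e^{-2})^{\lfloor t/3h_j\rfloor}$. Integrated against $(1+t/h_j)^4dt$, this kernel has norm at most $C2^jh_j\le h_j^2$, by \eqref{eq:size}. With the same weight, the $j$-excursions longer than $h_j$ have norm at most $16\bar Jh_j^{-4}$. A sojourn in $Z$ consists of runs separated by such excursions. Its kernel therefore has norm at most $2h_j^2$ with this weight, and at most $2h_j^6$ with the weight $(1+t)^4$. The same bounds hold for the direct sum over all removed clusters.

A $(j+1)$-excursion which is not a $j$-excursion consists of $i\ge1$ sojourns in removed clusters and $i+1$ $j$-excursions between different clusters. By (b), the sum of the $i+1$ distances is at least $d_{j+1}(v,w)+ij$. These excursions contribute to \eqref{eq:J} at level $j+1$ at most
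\begin{equation}\label{eq:new}
\sum_{i\ge1}\bar J^{\,i+1}(2h_j^6b^{-j})^i\le h_j^{-4}.
\end{equation}
Since $d_{j+1}\le d_j$, this proves \eqref{eq:J} at level $j+1$.

Now let a cluster $Q$ of level $j+1$ be the union of $Q_1,\dots,Q_k$, so that $\sum_iu(Q_i)=u(Q)+1\ge2$. The interval $[0,h_{j+1}]$ contains $100$ intervals of length $h_j$ whose cut events are independent. The probability that all the $Q_i$ are cut in one of them is at least
\[
\tfrac12\min\{1,100e^{-c_j(u(Q)+1)}\}\ge e^{-c_ju(Q)}.
\]
In that case $Q$ is cut, unless $[0,h_{j+1}]$ is met by a short $(j+1)$-excursion of $Q$ which is not a short $j$-excursion. By \eqref{eq:size}, \eqref{eq:J} and \eqref{eq:new}, the expected number of these is at most
\[
2h_{j+1}|Q|(\bar Jb^{-j}+\bar Jh_j^{-4}+h_j^{-4})\le2^{-j}u(Q).
\]
Harris' inequality gives \eqref{eq:cut} at level $j+1$.

\emph{Step 3: the root.} The root does not change after level $j_1$. A path from the root to itself consists of $j_1$-runs, separated by $j_1$-excursions longer than $h_{j_1}$ or by excursions counted in \eqref{eq:new} for some $j\ge j_1$. With the weight $(1+t/h_{j_1})^4$ the separating pieces have total norm at most $Ch_{j_1}^{-4}$, and the runs have norm at most $h_{j_1}^2$. Together with time reversal, this gives for $v$ over $s$
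\[
G_U(v,w)^2=G_U(v,w)G_U(w,v)\le\int_0^\infty t\,\pr\big((v,0)\to(v,t)\big)\,dt\le2h_{j_1}^3 .
\]

\emph{Step 4: the set $W$.} The following bookkeeping resembles that for prize-collecting Steiner trees \cite{GW}. Give a cluster of level $j$ the prize $u(Q)+j-1$. It is unchanged when (c) takes us to level $j+1$. The value of a tree on a set of clusters is the sum of its prizes minus half its total length. We claim that a tree can be lifted from level $j+1$ to level $j$ without losing slots or value.

Consider the removal of $Z$, whose prize is $j$, and the edges of the tree which it shortened. Route the first of them through $Z$. This adds $j$ to the length and $j$ to the prizes. Delete each further one and reconnect to $Z$ its endpoint which was cut off from $Z$. This does not increase the length, because all distances to $Z$ are at least $j$. Next, undo a merger of $k$ clusters by inserting $k-1$ edges of length $j$. This raises the value by $(k-1)(j/2-1)$. The claim follows.

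Lift the tree consisting of the root alone from level $j_1$ to level $j_0$. Its initial value is $j_1$, and it gains at least $j_*/2-1$ on the way. After the extra budget $j_*$ is discarded, the value is at least $j_1/2-1\ge0$. If the clusters of the lifted tree contain $n$ slots, it follows that both $j_1$ and the length of the tree are at most $Cn$. Join these slots by geodesics of $X$, inside each cluster and along the tree. We get a connected set $W\ni s$ with $|W|\le Cn\le C\mu$. Step 3 completes the proof.
\end{proof}

\subsection{Leaving a ball}

Let $\Gamma=\sum_{n\ge0}(\theta^{-8}P)^n$, a bounded operator.

\begin{lem}\label{lem:exit}
Given $N$ and $\alpha>0$ there is $\delta>0$ such that the following holds for large $\ell$. Suppose that $y$ is not $\ell$-rich and $d(y,y')=\ell$, and put $U=\{x:d(x,y)<\ell\}$. Then each of the following is at most $\Gamma(y,y')$:
\begin{enumerate}
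\item the expected number of arrows into slots over $y'$ which are reached from a given point over $y$ by an open path over $U$;
\item the sum of $(\lambda\theta K)(g)e^{-\alpha\sigma(g)}$ over the walks from $y$ to $y'$ which stay in $U$ until their last step.
\end{enumerate}
\end{lem}

\begin{proof}
Cut a depth-first traversal of a finite connected set $W$ into pieces of at most $\ell$ vertices. A piece which meets $U$ can be joined to $y$ by fewer than $\ell$ further vertices. Hence
\begin{equation}\label{eq:sparse}
|W\cap U\cap S|\le\delta(2|W|+\ell).
\end{equation}

(2) A walk of length $n\ge\ell$ in the sum visits $\mu\le C\delta n$ vertices of $U\cap S$. Since $\epsilon^{-2i}e^{-\alpha i^2}$ is bounded in $i$, its term is at most $Ce^{C\mu}\theta^{-9n}P(g)$. This is at most $\theta^{-8n}P(g)$ for small $\delta$ and large $\ell$.

(1) Put $U_0=U$. Let $s_1$ be the first vertex of $U\cap S$ on the path, and let $W_1,\mu_1$ be given by Lemma~\ref{lem:life} for $(U_0,s_1)$. Let $z_1$ be the last vertex of $W_1\cap U_0\cap S$ on the path. The rest of the path lies over $U_1=U_0\setminus(W_1\cap S)$, and we repeat the construction there. The piece from $s_i$ to $z_i$ contributes a factor at most $e^{C\mu_i}$ to the expectation. Each other step contributes its entry of $\lambda\theta K$.

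Replace each piece by a fixed self-avoiding walk from $s_i$ to $z_i$ in $W_i$. We obtain a walk $g$ of length $n\ge\ell$. With $\mu=\sum_i\mu_i$, the contribution is at most $Ce^{C\mu}\theta^{-9n}P(g)$. The union of $g$ and the $W_i$ is connected and has at most $n+1+C\mu$ vertices. The vertices counted by different $\mu_i$ are distinct, so \eqref{eq:sparse} gives $\mu\le10\delta n$ for small $\delta$. The decomposition is recovered from $g$ by marking the two ends of at most $10\delta n$ pieces. For small $\delta$ and large $\ell$, the number of markings times $Ce^{C\mu}$ is at most $\theta^n$.
\end{proof}

\subsection{A consequence of survival}

The following two conditions link the two kinds of survival. The second one depends on $\delta$ and on a parameter $\eta>0$.

\smallskip\noindent
\textbf{(A)} There are a constant $D$ and a random infinite walk from $o$ whose possible prefixes satisfy $\nu[g]\le D\theta^{-2|g|}P(g)$ and $\sigma(g)\le D|g|$.

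\smallskip\noindent
\textbf{(B)} There is a constant $D$ such that for every large integer $R$ there is a random finite walk $\gamma$ from $o$ as follows. It has finitely many possible values, none a proper prefix of another. Its possible prefixes satisfy
\[
\nu[g]\le e^{DR}\theta^{-2|g|}P(g),\qquad\sigma(g)\le D(|g|+R).
\]
It ends at an $\ell$-rich vertex, where $\ell=\ell(\gamma)$ satisfies $R\le\ell\le2R+\eta|\gamma|$ and $|\gamma|\le D\ell$.

\begin{pro}\label{pro:flow}
Suppose that, with parameter $\lambda$, some BRW$_m$ survives globally or the BRW has a thin line wpp. Then there is $\delta>0$ such that, for every small $\eta$, \textup{(A)} or \textup{(B)} holds. If some BRW$_m$ survives locally or the BRW has a thin recurrent line wpp, then \textup{(B)} holds.
\end{pro}

\begin{proof}
In the first case we consider the open paths of the upper coupling which start from one slot over $o$ at time $0$. In the second case we consider the lines all of whose prefixes satisfy $\sigma(g)\le A|g|$. Here $A$ is so large that such a line (a recurrent one, in the local case) exists wpp, and we put $\alpha=(\log\theta)/A$. Let $p>0$ be the probability of the assumed survival. Take $\delta$ from Lemma~\ref{lem:exit}.

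Put $\ell_k=\lceil R(1+\eta)^k\rceil$, so that $\ell_k\le2R+\eta\sum_{i<k}\ell_i$. The \emph{skeleton} of a path or line starts at $y_0=o$. It stops at $y_k$ if $y_k$ is $\ell_k$-rich. Otherwise $y_{k+1}$ is the next vertex visited at distance $\ell_k$ from $y_k$. Lemma~\ref{lem:exit} gives
\begin{equation}\label{eq:skel}
\pr(\text{some skeleton begins with }y_0,\dots,y_k)\le\prod_{i<k}\Gamma(y_i,y_{i+1}).
\end{equation}
For lines we have used $1\le\theta^{|g|}e^{-\alpha\sigma(g)}$ and \eqref{eq:sigma}.

A thin line leaves every finite set, and a slot process confined to a finite set dies out. So on survival either some skeleton stops at a rich vertex, or there is an infinite sequence all of whose initial parts begin a skeleton.

The restriction of $\Gamma$ to pairs at distance $\ell_i$ has norm at most $C\theta^{-8\ell_i}$. Hence the probability that some skeleton has $d(o,y_k)\le\ell_k$ is at most $\Delta^{\ell_k+1}C^{k+1}\theta^{-8\sum_{i<k}\ell_i}$. This is summable for small $\eta$. If no skeleton stops, then almost surely all visits to $o$ are made by paths which have stayed in some bounded set. Thus on local survival some skeleton stops almost surely.

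There are now two possibilities. For some large $R$ an infinite sequence exists wpp, or for all large $R$ a stopped skeleton exists with probability at least $p$. The second holds in the local case. Condition on the relevant event and choose a sequence measurably. In the second case, first bound the number of steps, keeping probability at least $p/2$. The law of the chosen sequence obeys the bound \eqref{eq:skel} up to a constant factor, which in the second case is $2/p$.

It remains to fill in the skeleton. For $d(y,y')=\ell$, choose a walk $g$ from $y$ to $y'$ with probability $\theta^{-8|g|}P(g)/\Gamma(y,y')$. Since $\Gamma(y,y')\ge c^\ell$ and $\|P\|<1$, we have $\E\theta^{8|g|}\le C^\ell$. So $\E|g|\le C\ell$. Splitting $g$ at two visits to one vertex gives
\[
\E\sigma(g)\le2\sup_z\Gamma(z,z)\,\E(|g|+1)\le C\ell.
\]
Condition on $|g|,\sigma(g)\le C_1\ell$, which has probability at least $1/2$. Insert independent walks with these laws between the points of the skeleton.

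Suppose that a prefix $g$ of the result consists of $k$ complete pieces, forming $g'$, and part of the next. There are at most $\prod_{i<k}C_1\ell_i$ ways to split it, and $\prod_{i<k}4C_1\ell_i\le\theta^{|g'|}$ for large $R$. Also
\[
\theta^{-2|g'|}P(g')\le e^{C\ell_k}\theta^{-2|g|}P(g),\qquad\ell_k\le2R+\eta|g'|.
\]
Summing over $k$ and the splittings, we get $\nu[g]\le Ce^{CR}\theta^{-2|g|}P(g)$ for small $\eta$. The $\ell_i$ grow geometrically, so by \eqref{eq:sigma} both $|g|$ and $\sigma(g)$ are at most $C(\eta)\ell_k$. This proves (A) in the first case. In the second case, stop the walk as soon as it equals one of its possible values; this gives (B).
\end{proof}

\section{Dense islands}\label{sec:dense}

From now on we use the lower coupling, and constants do not depend on $m$.

\subsection{One island}

Islands can be arbitrarily large and contain no small supercritical subset, as happens for expanders of large girth. A block construction is therefore not available.

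\begin{lem}\label{lem:one}
For large $m$ the following holds. Run the process of colour $2$ over an island $I$, starting from all slots. For $y\in I$ and $T,r\ge1$, the probability that fewer than $cm$ slots over $y$ are occupied throughout $[T,T+r]$ is at most $e^{-cmr}+Te^{-cm|I|}$.
\end{lem}

\begin{proof}
\emph{Step 1: discrete time.} Fix small constants $h,\kappa$ and put $n_x=\lceil\kappa m\pi_x\psi_x\rceil$. We keep at most $n_x$ occupied slots over $x$, initially exactly $n_x$. In a step of length $h$, call a slot live if it has no death mark. Let $Y_x$ count the live slots over $x$ which were kept, or which receive an arrow from a live kept slot. We keep $\min(Y_x,n_x)$ of them. Let $n_xz_x$ and $n_xz'_x$ be the numbers kept before and after the step.

Given the numbers $\xi_w$ of live kept slots, the number of new slots over $x$ is binomial, with mean at least $h\lambda_2(1-Ch-C\kappa)\sum_wk_{wx}\xi_w$. For $w\ne x$ put $p_{xw}=h\lambda_2'k_{xw}\psi_w/\psi_x$, with $\lambda_2'$ slightly less than $\lambda_2$. Choose $p_{xx}$ to make $p$ stochastic on $I$. Then $p$ is reversible for $\omega=\pi\psi^2$, and $1/2\le p_{xx}\le1-(1+c)h$ by Lemma~\ref{lem:islands}. The binomial Laplace transform, used twice, gives constants $\eps,t_0>0$ with
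\begin{equation}\label{eq:lap}
\E(e^{-tY_x}\mid z)\le e^{-t(1+\eps)n_xu_x}\quad(0\le t\le t_0),\qquad u=pz.
\end{equation}

\emph{Step 2: contours.} Measure time in steps. The interval $[T,T+r]$ contains an integer interval $[T',T'+r']$ with $T'\le CT$ and $r'\ge r$. Consider the sites $(x,k)$ with $x\in I$ and $k\le T'+r'$. Join $(x,k)$ to $(w,k+1)$ when $p_{xw}>0$. A site is \emph{full} if $z=1$ there, and all sites with $k\le0$ are full. On the event of the lemma, $\{y\}\times[T',T'+r']$ lies in one component $H$ of non-full sites.

Call two edges adjacent if they lie on a common $4$-cycle. Split the edge boundary $\partial H$ into components, called contours. As in \cite{T}, each contour $\Sigma$ meets each $4$-cycle an even number of times. Let $f_\Sigma(x,k)$ be the parity of the number of vertical edges of $\Sigma$ below $(x,k)$. Induction on $k$, using the cycles $(x,k),(x,k+1),(w,k+2),(w,k+1)$, shows that $\Sigma$ is exactly the set of edges across which $f_\Sigma$ changes. So $f_\Sigma$ is constant on $H$, and $\sum_\Sigma f_\Sigma\equiv\one_H$ modulo $2$.

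Exactly one contour, the \emph{main} one, has $f_\Sigma=1$ on $H$. Indeed, if there were two, each function would equal $1$ at both ends of every edge of the other contour. This fails at the lower end of the earliest edge of their union. For every other contour, an earliest edge has its lower end in $H$ and its upper end full.

The main contour $\Sigma$ has a vertical edge below $(y,T')$. Suppose that the highest one ends at time $T'-j$. If $f_\Sigma=1$ on a whole time slice, then $|\Sigma|\ge|I|$. Otherwise $f_\Sigma$ is nonconstant on each slice from $T'-j$ to $T'+r'$, and $|\Sigma|\ge j+r'$. At most $C^n$ connected sets of $n$ edges contain a given edge. So it suffices to prove, for each fixed $\Sigma$, that
\begin{equation}\label{eq:peierls}
\pr(H\text{ exists and has main contour }\Sigma)\le e^{-cm|\Sigma|}.
\end{equation}

\emph{Step 3: a supermartingale.} The set $H$ is not adapted to the time filtration, so we guess its boundary using independent randomness. We build sets $\hat H_k\subseteq I$, starting from $\hat H_0=\emptyset$. The edges of $\Sigma$ are guessed from the start.

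Before the step from $k$ to $k+1$, each successor $(x,k+1)$ of $\hat H_k$ with $u_x>0$ is an \emph{opportunity}. At each opportunity, with a small probability $q$, we guess a connected set of edges one of whose earliest edges ends at $(x,k+1)$. Each such set of size $n$ is chosen with probability at least $C^{-n}$. We then \emph{examine} the successors of $\hat H_k$ and the upper ends at time $k+1$ of guessed edges. The examined sites which are not full form $\hat H_{k+1}$.

Let $\hat z$ equal $z$ on $\hat H_k$ and $1$ elsewhere. Put $\hat u=p\hat z$, $\eps'=\eps/10$ and $t_x=\tau m\omega_x$, with $\tau$ small. For an examined site put
\[
\Phi_x=\begin{cases}
\exp\{t_x[(1+\eps')u_x-(1-\eps')z'_x]\}\one\{u_x=\hat u_x\}&\text{if }z'_x<1,\\
\exp\{-t_x(1-\eps')(1-\hat u_x)\}&\text{if }z'_x=1.
\end{cases}
\]
Let $p_*$ be a constant lower bound for the positive entries of $p$, and call the site \emph{heavy} if $u_x>1-p_*/2$.

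If $u_x\neq\hat u_x$ or $u_x=0$, then $\Phi_x\le1$. Otherwise \eqref{eq:lap} bounds the conditional mean of $\Phi_x^{\Delta+1}$ by $e^{-cmu_x}+e^{-cm(1-u_x)}$. This is at most $2$. It is at most $1$ at sites which are not heavy, because $u_x>0$ implies $mu_x\ge c$ and $m$ is large.

The death marks over one vertex affect at most $\Delta+1$ of the $\Phi_x$, and the arrows into one vertex affect only one. By the generalized H\"older inequality \cite{F}, the conditional mean of $\prod_x\Phi_x$ is at most the product of the conditional $L^{\Delta+1}$ norms. Taking the product over all steps and examined sites, we conclude that
\[
\mathcal M=2^{-\#\{\text{heavy examined sites}\}}\prod\Phi_x\qquad\text{satisfies}\qquad\E\mathcal M\le1.
\]

\emph{Step 4: correct guesses.} Suppose that the event in \eqref{eq:peierls} occurs. Suppose also that each other contour is guessed at the upper end of one of its earliest edges, and that nothing else is guessed. By induction on $k$, these sites are indeed opportunities and $\hat H_k$ is the slice of $H$ at time $k$. Moreover $u=\hat u$ on $H$.

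Put $b_x=u_x+z'_x$ at non-full examined sites and $b_x=1-\hat u_x$ at full ones. Let $\mathcal B$ be the sum of $\omega_xb_x$ over all steps and examined sites. We have
\[
\log\Phi_x=t_x[(1-z'_x)-(1-\hat u_x)+\eps'b_x].
\]
Since $\omega$ is stationary for $p$, the first two terms telescope to a nonnegative quantity. So $\prod\Phi_x\ge e^{\tau\eps'm\mathcal B}$.

Every edge of $\partial H$ has an end with $b\ge p_*/2$. If its lower end is full, the upper end has $u\ge p_*$. If its lower end is in $H$, then either that end has $z>1/2$ or the upper end has $1-\hat u\ge p_*/2$. Thus $|\partial H|\le C\mathcal B$.

All predecessors of a heavy site have $z>1/2$, so there are at most $C\mathcal B$ heavy examined sites. An opportunity is either the upper end of an edge of $\partial H$ or has $b\ge c/m$, so there are at most $Cm\mathcal B$ opportunities. Given the process, the guesses are therefore correct with probability at least $(1-q)^{Cm\mathcal B}(q/C)^{|\partial H|}$. For small $q$ and large $m$, the conditional mean of $\mathcal M$ on our event is at least $e^{cm\mathcal B}$. Since $|\Sigma|\le C\mathcal B$, this proves \eqref{eq:peierls}.
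\end{proof}

\subsection{Many islands}

We need the following case of a result of Liggett.

\begin{teo}[\cite{L92}]\label{th:liggett}
Consider the contact process on $\Z$ with recovery rate $\delta_k>0$ at $k$, and infection rate $b_k>0$ in both directions between $k-1$ and $k$. Suppose that both sequences have period $n$. The process survives if
\[
\prod_{k=1}^n\frac{\delta_k(2b_k+\delta_k)}{b_k^2}<1\qquad\text{and}\qquad\prod_{k=1}^n\frac{\delta_{k-1}(2b_k+\delta_{k-1})}{b_k^2}<1.
\]
\end{teo}

Consider such a process on a finite path with $n$ vertices and all rates at most $1$. Let $\zeta$ be its extinction time from full occupancy, and put $g_0^2=3^n\prod\delta_k/\prod b_k^2$. Suppose that $g_0<1$. Copies of the path joined by edges of rate $g\in(g_0,1)$ form a periodic process which survives. Comparison with a branching process of copies, each started fully occupied, forces $2g\,\E\zeta\ge1$. By monotonicity $\E\zeta\le t/\pr(\zeta\le t)$, so
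\begin{equation}\label{eq:path}
\pr(\zeta\le t)\le2g_0t\qquad(t\ge1).
\end{equation}
This is trivially true also when $g_0\ge1$.

\begin{lem}\label{lem:many}
Let $m$ be large and let $W$ be connected, with $|W|\le2\ell$. Suppose that the islands meeting $W$ have total size $\mu\ge1$. With probability at least
\[
1-(T+C\mu)\exp(-cm\mu+C\ell\log m)
\]
there is an open path in colours $2$--$4$, over $W$ and these islands, which crosses $[0,T]$.
\end{lem}

\begin{proof}
Let $I$ be one of the islands and $n=|I|$. From its quasi-stationary distribution, the process of colour $2$ over $I$ dies after an exponential time, with rate $\delta_I$ say. It has at most $Cmn$ slots, and from any nonempty state it fills them all at time $1$ with probability at least $q_0=e^{-C(mn)^2}$. So its positive right eigenfunction $f$ satisfies $\min f\ge q_0f(\text{full})$. It follows that $e^{-\delta_It}\ge q_0\pr_{\rm full}(\text{alive at }t)$. Lemma~\ref{lem:one}, with $r\to\infty$, now gives $\delta_I\le e^{-cmn}$.

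Restart this process from the quasi-stationary distribution at each extinction. The extinction times, called \emph{breaks}, form a Poisson process of rate $\delta_I$. Between consecutive breaks choose an open path, and let $\beta_I(t)$ be its position.

Choose distinct slots of colour $3$ along a depth-first traversal of $W$. They form a chain with at most $4\ell$ nodes. For each island $I$ choose a node over $I$, its \emph{port}. Divide time into blocks of length $n+4$. Call a block open if the port has no death mark in it, and it contains open paths through colour $4$ over $I$ from $\beta_I$ to the port and from the port to $\beta_I$. Given $\beta_I$, the blocks are independently open with probability at least $m^{-Cn}$. For the last requirement, aim at the vertex over which $\beta_I$ spends the most time in the last unit interval of the block.

Keep an arrow of the chain at the port only if its block and the two adjacent blocks are open. A Bernoulli variable with parameter $q$ dominates the maximum of three independent ones with parameter $q/3$. So the blocks in which arrows are kept dominate an independent family of density $m^{-Cn}$. Poisson processes conditioned to be nonempty in a block are stochastically increasing in their rate. Hence the kept arrows dominate independent Poisson processes whose rates are reduced by a factor $m^{-Cn}$. Do this for each island in turn.

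We obtain a contact process on the chain, in which each port recovers at the breaks of its island. Its open paths lift to true open paths. Indeed, suppose that one enters a port in block $i$ and leaves it in block $i'$. If $i'\le i+3$, the port has no death mark in between. Otherwise we pass to $\beta_I$ in block $i+1$ and back in block $i'-1$. At most $C\mu$ units of time are lost at the two ends of the path. For this chain $g_0\le\exp(-cm\mu+C(\ell+\mu)\log m)$, and \eqref{eq:path} gives the claim.
\end{proof}

\subsection{Rich vertices}

\begin{lem}\label{lem:rich}
Given $\delta,D,a_1$ there is $a_2\ge2$ with the following property. Let $a$ be arbitrary, let $m$ be large, and then let $\ell$ be large. If $y$ is $\ell$-rich and $d(o,y)\le D\ell$, there is an integer $\rho=\rho(y,\ell)\ge\ell$ such that the following exist with probability at least $1-e^{-a\ell}$:
\begin{enumerate}
\item a slot $v$ within distance $4\ell$ of $y$, and a set $\Theta\subseteq[\ell,2\ell]$ of measure at least $e^{-\ell}$;
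\item at least $e^{a_1\rho}$ arrows into slots of colour $1$ over $o$, at times in $[3\ell,e^{a_2\rho}]$ which are at least $1$ apart, all reached from every point of $\{v\}\times\Theta$ by open paths in colours $2$--$5$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ witness that $y$ is rich, and put $T=e^{a_2\rho}$. We first find an open path $\beta$ in colours $2$--$4$ which contains $\{v\}\times\Theta$, lasts until $T$, and stays within distance $(D+4)\rho$ of $o$.

If all islands meeting $W$ have size less than $\delta\ell$, put $\rho=\ell$. Their total size lies between $\delta\ell$ and $2\ell^2$, and Lemma~\ref{lem:many} provides $\beta$. It uses at most $Cm\ell^2$ slots, so it spends a time at least $e^{-\ell}$ on one of them during $[\ell,2\ell]$.

Otherwise $W$ meets an island $I$ with $|I|\ge\delta\ell$, and we put $\rho=\lceil|I|/\delta\rceil$. Apply Lemma~\ref{lem:one} backwards from time $T$, at a vertex of $W\cap I$. Except with probability $e^{-cm(\ell-1)}+Te^{-cm|I|}$, there is a time in $[\ell+1,2\ell]$ at which $cm$ slots over this vertex are joined to time $T$. Stop the reversed process at the first such time. Except with probability $e^{-cm\ell}$, one of these slots has no death mark in the preceding interval of length $e^{-\ell}$.

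In both cases the probability of failure is at most $e^{-(a+1)\ell}$ for large $m$. Given $\beta$, divide $[3\ell,T]$ into separated windows of length $C\rho$. Independently in each window, with probability at least $e^{-C\rho}$, a path of colour $5$ leads from $\beta$ to an arrow into colour $1$ over $o$. Here $C$ depends on $D$ but not on $a_2$. For large $a_2$, Chernoff's bound gives (2).
\end{proof}

\section{Approximation by truncated BRWs}\label{sec:approx}

We now show that (A) and (B) imply both kinds of survival with parameter $\lambda'$. In (B), $\delta$ is arbitrary and $\eta$ must be smaller than a constant which depends only on $K$ and the rates.

\subsection{Thin lines}

\begin{pro}\label{pro:thin}
Under \textup{(A)}, the BRW with parameter $\lambda'$ has a thin line wpp. Under \textup{(B)}, it has a thin recurrent line wpp.
\end{pro}

\begin{proof}
The first claim follows from Lemma~\ref{lem:lyons}. Assume (B) and define a \emph{cycle} with parameter $R$ as follows. Run $\gamma$. Then traverse depth-first a fixed set $W$ witnessing the richness of its endpoint, inserting a tour (Lemma~\ref{lem:tour}) at the first visit to each island. Finally return to $o$ along a fixed geodesic. Let $\mu\ge\delta\ell$ be the total size of the islands toured. The next cycle has parameter $R'=\lceil2\mu/\delta\rceil\ge2R$. The resulting infinite walk determines its own decomposition into cycles.

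Put $\vartheta=\min\{\theta,(\lambda'/\lambda_3)^{1/2}\}$. We compare the probability of an initial part $g$ of a cycle with $\vartheta^{-|g|}(\lambda'K)(g)$. The traversal of $W$ costs a factor $e^{C\ell}\le e^{2CR}\theta^{|\gamma|}$ for small $\eta$. The completed tours gain a factor $e^{-cA\mu}$, and the geodesic costs $e^{C(D+2)\ell}$.

Hence there is $D'$, independent of $A$, such that for large $A$ the ratio is at most $e^{D'R}$ for every $g$, and at most $e^{D'(R-R')}$ for a complete cycle. These factors telescope, so Lemma~\ref{lem:lyons} applies.

Each cycle has finitely many possible values, so the line we obtain completes infinitely many cycles and is recurrent. By \eqref{eq:sigma}, an initial part $g$ of a cycle has $\sigma(g)\le C(|g|+R)$, and a complete cycle has length between $cR'$ and $CR'$. Here the constants depend on $A,D,\delta$. Since the parameters grow geometrically, \eqref{eq:sigma} shows that the line is thin.
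\end{proof}

\subsection{Global survival}

We use the second moment method for oriented paths, as in \cite{CD}. Divide time into steps of a small length $h\le1/10$. In one step a path of colour $1$ makes one of the following moves.
\begin{itemize}
\item It \emph{stays}. This move is open if its slot has no death mark.
\item It \emph{jumps} to a given slot of colour $1$. This is open if there is such an arrow and neither slot has a death mark.
\item It makes a \emph{final move}. This is open if its slot has no death mark and sends an arrow to a prescribed slot of another colour, during a prescribed set of times.
\end{itemize}
Put $Q_{xx}=e^{-h}$, and let $Q_{xy}$ be the expected number of open jumps from a slot over $x$ to the slots over $y$. For large $m$ we have $he^{-3h}P_{xy}\le Q_{xy}\le hP_{xy}$. Thus $\|Q\|\le e^{-h}+h\|P\|<1$. For a lazy walk $g$ on $X$, the weight $Q(g)$ includes the probability of its final move, if it has one.

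\begin{lem}\label{lem:second}
Let $\vartheta>1$ and let $m$ be large. Suppose that we are given $n_0$ different starting steps, each with a slot of colour $1$ over $o$ and a random lazy walk. Suppose that each of these walks satisfies $\nu[g]\le C_0\vartheta^{-|g|}Q(g)$. Then, with probability at least $(1+CmC_0/n_0)^{-1}$, some walk in their supports is followed by an open path from its start.
\end{lem}

\begin{proof}
By K\"onig's lemma we may assume that the walks have bounded length. Choose a start uniformly, then its walk, and then a uniform slot at each jump. Call the resulting path $\xi$. Let $Z$ be the average over $\xi$ of $\one\{\xi\text{ open}\}/\pr(\xi\text{ open})$. Then $\E Z=1$, and $\E Z^2$ is the average, over two independent paths, of
\[
\frac{\pr(\xi,\xi'\text{ open})}{\pr(\xi\text{ open})\pr(\xi'\text{ open})}.
\]
This ratio is a product over steps. A step contributes $1$ if the two moves use disjoint slots. If the moves are identical it contributes at most the inverse probability of the move of $\xi'$; two final moves from one slot count as identical. In all other cases it contributes at most $e^{2h}$.

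A \emph{coincidence} is a step in which, without making identical moves, one path jumps to a slot used by the other. We also count the later start, if it is on the slot of the other path. Condition on the two lazy walks. Except at the start, a coincidence has conditional probability at most $C/m$. It is possible only when the walks are within distance $2$.

Every other step with a common slot belongs to the run of identical moves which follows a coincidence, or ends that run. After averaging over slots, an identical move contributes its inverse $Q$-weight. Pairs without coincidences contribute at most $1$ in total.

For the other pairs we may assume, at the cost of a factor $2$, that $\xi'$ starts $s\ge0$ steps before $\xi$. Suppose that the last run ends after $n\ge s$ steps of $\xi'$. Fix the walk of $\xi$ and apply the hypothesis to these $n$ steps. The $Q$-weights of the runs cancel. The weights of the stretches of length $i$ between runs sum to at most $C\|Q\|^i$, which is summable in $i$.

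Summing over the set of coincidence times gives at most $CmC_0\vartheta^{-n}(1+C/m)^n$. Each value of $s$ has probability at most $1/n_0$. Summing over $n\ge s\ge0$, we get $\E Z^2\le1+CmC_0/n_0$. Finally, $\pr(Z>0)\ge1/\E Z^2$.
\end{proof}

A walk with $\nu[g]\le C_0\theta^{-|g|}P(g)$ is made lazy by letting it jump with probability $h\sqrt\theta$ at each step. Relative to $Q$, a stay contributes a factor $e^h(1-h\sqrt\theta)$ and a jump at most $e^{3h}/\sqrt\theta$. For small $h$ both are at most $\vartheta^{-1}$, for some $\vartheta>1$. Lemma~\ref{lem:second} with $n_0=1$ therefore gives the following.

\begin{pro}\label{pro:global}
Under \textup{(A)}, the BRW$_m$ with parameter $\lambda'$ survives globally for large $m$.
\end{pro}

\subsection{Local survival}

\begin{pro}\label{pro:local}
Under \textup{(B)}, the BRW$_m$ with parameter $\lambda'$ survives locally for large $m$.
\end{pro}

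\begin{proof}
Let $a_1$ be a large constant, specified below, and take $a_2$ from Lemma~\ref{lem:rich}. Consider the events of that lemma for all $\ell\ge R_0$, all $\ell$-rich $y$ with $d(o,y)\le D\ell$, and all time shifts by multiples of $h$ up to $e^{(a_2+1)\ell}$. For $a$, $m$ and $R_0$ large, they all occur with probability at least $1/2$.

Put the initial particle on a slot of colour $6$ over $o$. Independently and wpp, its paths in colour $6$ send arrows into colour $1$ over $o$ in $e^{a_1R_0/2}$ different steps before time $e^{a_2R_0}$. We may assume $a_2\ge a_1$. Condition on these events, and on all marks except the death marks of colour $1$ and the arrows leaving colour $1$.

A \emph{stage} with parameter $R$ begins with infection arriving at colour $1$ over $o$ in $n_0\ge e^{a_1R/2}$ different steps before time $e^{a_2R}$. To each arrival we attach the following lazy walk. It stays during the step of arrival. It then follows the lazy version of the walk $\gamma$ of (B), conditioned given $\gamma$ to last at most $e^\ell$ units of time. This conditioning costs at most a factor $2$.

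Suppose that it reaches its $\ell$-rich endpoint $y$ at time $t\le e^{(a_2+1)\ell}$. Take $v$ and $\Theta$ from the event of Lemma~\ref{lem:rich} shifted by $t$. Some step contains a part of $\Theta$ of measure at least $e^{-2\ell}$. The walk goes to a neighbour of the vertex of $v$, waits for that step, and makes a final move to $v$ during $\Theta$.

This extension has at most $C\ell$ steps, and its final move has probability at least $ce^{-2\ell}/m$. So it costs a factor $me^{C\ell}\le me^{2CR}\theta^{|\gamma|}$ for small $\eta$. One of the two factors $\theta^{-|\gamma|}$ in (B) pays for it. Lemma~\ref{lem:second} applies with $C_0=Cme^{(D+2C)R}$. Taking $a_1=2(D+2C+1)$, the stage produces an open path except with probability $Cm^2e^{-R}$.

The first completion time of an open path is a stopping time. That path infects $v$ at a time in $\Theta$. This yields $e^{a_1\rho}$ arrivals at $o$, all after the stopping time and before $e^{2a_2\rho}$. They begin a stage with parameter $2\rho\ge2R$, which uses fresh marks. The failure probabilities have sum less than $1$ for large $R_0$. So wpp all stages succeed, and $o$ is occupied at arbitrarily large times.
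\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\lambda$ exceeds one of $\lim_m\lambda_w^m$ and $\lambda_w^*$. By Proposition~\ref{pro:flow}, (A) or (B) holds with $\eta$ small. By Propositions~\ref{pro:thin}, \ref{pro:global} and \ref{pro:local}, both quantities are at most $\lambda'$. Since $\lambda'>\lambda$ is arbitrary, they are equal. The local statement follows in the same way, using (B) alone.
\end{proof}

\subsection{Consequences}

Let $\mathcal T_A$ be the tree of walks from $o$ all of whose prefixes satisfy $\sigma(g)\le A|g|$. Its weighted branching number is
\[
\operatorname{br}(\mathcal T_A)=\sup\Big\{b>0:\inf_\Pi\sum_{g\in\Pi}b^{-|g|}K(g)>0\Big\},
\]
where $\Pi$ ranges over the sets of vertices meeting every infinite ray of $\mathcal T_A$, and $\sup\emptyset=0$.

\begin{cor}
$\lim_m\lambda_w^m=1/\sup_A\operatorname{br}(\mathcal T_A)$.
\end{cor}

\begin{proof}
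If $\lambda\operatorname{br}(\mathcal T_A)<1$, a first moment bound excludes lines in $\mathcal T_A$. If $\lambda\operatorname{br}(\mathcal T_A)>1$, the max-flow min-cut theorem gives a random ray with $\nu[g]\le C(\lambda K)(g)$, and Lemma~\ref{lem:lyons} applies for every $\lambda'>\lambda$.
\end{proof}

The first part of the next result answers the question of \cite{BZ3} on $\lambda_w$. The second part includes all stochastic and all quasi-transitive $K$ satisfying Assumption~\ref{ass}.

\begin{cor}\label{cor:weak}
We have $\lambda_w^m\to\lambda_w$ in each of the following cases:
\begin{enumerate}
\item $\lambda_w<\lambda_s$;
\item $K\psi=r\psi$ for some $r$ and some $\psi$ bounded away from $0$ and $\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $\lambda_w<\lambda<\lambda_1<\lambda_s$. We may choose $S=\emptyset$, so that $P=\lambda_1K$ and no vertex is rich. Then \eqref{eq:skel} holds for all lines of the BRW, thin or not. A line exists wpp, and it leaves every finite set because $\lambda<\lambda_s$. The proof of Proposition~\ref{pro:flow} gives (A), and Proposition~\ref{pro:global} applies.

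(2) First moments give $\lambda_w\ge1/r$. Let $\lambda_2>1/r$. Build the multigraph of Lemma~\ref{lem:tour} on all of $X$, add one copy of each edge of a ray oriented away from $o$, and order all outgoing copies at random. At $o$ the outdegree exceeds the indegree, and elsewhere they are equal, so the walk from $o$ never stops. Its local times are bounded and $\nu[g]\le C(\lambda_3K)(g)$. Lemma~\ref{lem:lyons} gives $\lambda_w^*\le1/r$.
\end{proof}

Let $B(x,r)$ denote a ball and put $U(\lambda,r)=\{x:\lambda\|K_{B(x,r)}\|>1\}$. Let $\lambda_d$ be the infimum of the $\lambda$ such that, for some $r$,
\[
\liminf_{n\to\infty}\frac1n\max\{|W\cap U(\lambda,r)|:W\ni o\text{ connected},\ |W|\le n\}>0.
\]

\begin{cor}\label{cor:subexp}
Always $\lim_m\lambda_s^m\le\lambda_d$. If $\sup_x|B(x,n)|=e^{o(n)}$, then
\[
\lim_m\lambda_w^m=\lim_m\lambda_s^m=\lambda_d.
\]
\end{cor}

\begin{proof}
Every ball $B(x,r)$ with $x\in U(\lambda,r)$ meets $S$. So if $\lambda>\lambda_d$, then for some $\delta$ the vertex $o$ is $\ell$-rich for all large $\ell$. Thus (B) holds with the walk of length zero, which proves the first claim.

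Now assume subexponential growth. Let $\chi_z(x)^2$ be proportional to $e^{-\eps d(x,z)}\one\{d(x,z)\le r\}$, normalized so that $\sum_z\chi_z(x)^2=1$. For large $r$ we have $\sum_z\chi_z(x)\chi_z(y)\ge1-C\eps$ on every edge. Hence, in the proof of Lemma~\ref{lem:islands}, $\varphi$ may be replaced by some $\varphi\chi_z$. So each island can be chosen inside a ball of radius $r$, and $S\subseteq U(\lambda_2,2r)$.

Let $\lambda>\lambda_w^*$. The walks of length $n$ from $o$ have total $P$-weight at most $C|B(o,n)|\|P\|^n\le C$. This excludes (A), so (B) holds. It also shows that some value of $\gamma$ has length at most $CR$. Together with its rich set, this walk forms a connected set containing $o$, of size at most $CR$, with at least $\delta R$ vertices in $S$. Hence $\lambda_d\le\lambda_2$.
\end{proof}

On such graphs, including $\Z^d$ with arbitrary rates satisfying Assumption~\ref{ass}, this answers the question of \cite{BZ3} on $\lambda_s$: we have $\lambda_s^m\to\lambda_s$ if and only if $\lambda_d=\lambda_s$. For example, on $\Z$ with rate $1$ on all edges but one, $\lambda_d=1/2$, whereas $\lambda_s$ is arbitrarily small when the exceptional rate is large.

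\section{Final remarks}\label{sec:final}

Theorem~\ref{th:main} identifies the limits of the critical values. It does not give the rate of convergence, nor the behaviour at the limiting values themselves.

Reversibility is used in the construction of the islands and in both lifetime estimates. It makes a region which amplifies the population also able to store it for a long time. A region with a strong drift can amplify without storing, so we expect a different criterion for nonreversible rates.

Finally, we have treated truncation in continuous time. As observed in \cite{Z}, truncation in discrete time is a different process. We expect the same theorem for it, under suitable conditions on the offspring laws. The main missing ingredient is a discrete-time version of Theorem~\ref{th:liggett}.

\begin{thebibliography}{99}

\bibitem{BEST} T.~van Aardenne-Ehrenfest, N.G.~de Bruijn, Circuits and trees in oriented linear graphs, Simon Stevin \textbf{28} (1951), 203--217.

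\bibitem{BZ2} D.~Bertacchi, F.~Zucca, Characterization of the critical values of branching random walks on weighted graphs through infinite-type branching processes, J.~Stat.~Phys.~\textbf{134} (2009), 53--65.

\bibitem{BZ3} D.~Bertacchi, F.~Zucca, Approximating critical parameters of branching random walks, J.~Appl.~Probab.~\textbf{46} (2009), 463--478.

\bibitem{BDS} M.~Bramson, R.~Durrett, R.H.~Schonmann, The contact process in a random environment, Ann.~Probab.~\textbf{19} (1991), 960--983.

\bibitem{CD} J.T.~Cox, R.~Durrett, Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas, Math.~Proc.~Cambridge Philos.~Soc.~\textbf{93} (1983), 151--162.

\bibitem{F} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, Ann.~Probab.~\textbf{20} (1992), 1893--1901.

\bibitem{GW} M.X.~Goemans, D.P.~Williamson, A general approximation technique for constrained forest problems, SIAM J.~Comput.~\textbf{24} (1995), 296--317.

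\bibitem{HIV} J.~Hooyberghs, F.~Igl\'oi, C.~Vanderzande, Strong disorder fixed point in absorbing-state phase transitions, Phys.~Rev.~Lett.~\textbf{90} (2003), 100601.

\bibitem{JLM} B.~Jahnel, L.~L\"uchtrath, C.~M\"onch, Vanishing bond-percolation threshold implies vanishing contact-process threshold, arXiv:2611.27354.

\bibitem{K} A.~Klein, Extinction of contact and percolation processes in a random environment, Ann.~Probab.~\textbf{22} (1994), 1227--1251.

\bibitem{L92} T.M.~Liggett, The survival of one-dimensional contact processes in random environments, Ann.~Probab.~\textbf{20} (1992), 696--723.

\bibitem{L99} T.M.~Liggett, Stochastic interacting systems: contact, voter and exclusion processes, Springer, 1999.

\bibitem{Ly} R.~Lyons, Random walks, capacity and percolation on trees, Ann.~Probab.~\textbf{20} (1992), 2043--2088.

\bibitem{MS} L.~M\'enard, A.~Singh, Percolation by cumulative merging and phase transition for the contact process on random graphs, Ann.~Sci.~\'Ec.~Norm.~Sup\'er.~\textbf{49} (2016), 1189--1238.

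\bibitem{M} S.~M\"uller, Interacting growth processes and invariant percolation, Ann.~Appl.~Probab.~\textbf{25} (2015), 268--286.

\bibitem{NV} C.M.~Newman, S.B.~Volchan, Persistent survival of one-dimensional contact processes in random environments, Ann.~Probab.~\textbf{24} (1996), 411--421.

\bibitem{PS} R.~Pemantle, A.M.~Stacey, The branching random walk and contact process on Galton--Watson and nonhomogeneous trees, Ann.~Probab.~\textbf{29} (2001), 1563--1590.

\bibitem{SV} B.~Schapira, D.~Valesin, Extinction time for the contact process on general graphs, Probab.~Theory Related Fields \textbf{169} (2017), 871--899.

\bibitem{T} \'A.~Tim\'ar, Boundary-connectivity via graph theory, Proc.~Amer.~Math.~Soc.~\textbf{141} (2013), 475--480.

\bibitem{Z} F.~Zucca, Survival, extinction and approximation of discrete-time branching random walks, J.~Stat.~Phys.~\textbf{142} (2011), 726--753.

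\end{thebibliography}
\end{document}
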